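\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\zo}{{\{0,1\}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{The query complexity of testing $k$-parities, with sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that non-adaptively testing whether $f:\zo^n\to\zo$ is a $k$-parity takes $k\log_2\min(k,n/k)\pm O(k)$ queries, for all $2\le k\le n/2$. Up to an additive $O(k)$, adaptive testers need at least half this number, and for $k\le n^{2/3}$ half is enough. Earlier bounds were tight only up to constant factors, and for adaptive testers they were stated for $k=O(\sqrt n)$. The lower bounds come from determining the randomized communication complexity of $k$-Hamming distance, with any number of rounds, to within an additive $O(k)$.
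\end{abstract}

\section{Introduction}

For $x\in\zo^n$, the \emph{parity} $\chi_x:\zo^n\to\zo$ maps $z$ to $\sum_i x_iz_i \bmod 2$. It is a \emph{$k$-parity} if the Hamming weight $|x|$ equals $k$. A function is \emph{$\epsilon$-far} from a class if it disagrees with each member on at least an $\epsilon$-fraction of the inputs. Our subject is the following question:
\begin{quote}
How many values of an unknown $f:\zo^n\to\zo$ must a randomized algorithm read in order to accept every $k$-parity, and to reject every function that is $1/10$-far from the $k$-parities, each with probability at least $2/3$?
\end{quote}
Write $Q(n,k)$ for the answer, and $Q^{\rm na}(n,k)$ for the answer when the tester is \emph{non-adaptive}, that is, when it fixes its queries before seeing any value. Replacing $x$ by its complement exchanges $k$ and $n-k$, so we take $k\le n/2$. Throughout, $\log$ is to base $2$ and all implied constants are absolute.

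Buhrman, Garc\'ia-Soriano, Matsliah and de Wolf~\cite{bgmw} showed that $Q^{\rm na}(n,k)$ is $\Theta(k\log k)$ for $k\le\sqrt{n/2}$, and $\Theta(\log\binom nk)$ for larger $k$. They asked about adaptive testers, and Sa\u{g}lam~\cite{saglam} proved that these also need $\Omega(k\log k)$ queries when $k^2<n/3$. These results do not say whether adaptivity helps. We find the leading constants and show that it does.

\begin{theorem}\label{thm:main}
Let $2\le k\le n/2$ and $\Lambda=\min(k,n/k)$. Then
\begin{enumerate}[(i)]
\item $Q^{\rm na}(n,k)=k\log\Lambda\pm O(k)$;
\item $Q(n,k)\ge\frac12k\log\Lambda-O(k)$;
\item if $k\le n^{2/3}$, then $Q(n,k)=\frac12k\log\Lambda\pm O(k)$.
\end{enumerate}
\end{theorem}

So for $k\le n^{2/3}$ and $k\to\infty$, adaptivity saves a factor of $2+o(1)$. Together with the $\Omega(k)$ bound of~\cite{bbm,bk}, the theorem gives $Q(n,k)=\Theta(k\log\Lambda)$ for all $2\le k\le n/2$. The bound in~(ii) also holds for testing \emph{$k$-juntas}, the functions that depend on at most $k$ variables.

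A closely related problem is \emph{$k$-Hamming distance}, in which Alice has $u\in\zo^n$, Bob has $v\in\zo^n$, and they must decide whether $|u\oplus v|=k$. Here interaction turns out not to affect the leading term.

\begin{theorem}\label{thm:cc}
For $2\le k\le n/2$ and $0<\delta\le1/3$, the public-coin communication complexity of $k$-Hamming distance with error $\delta$ is
\[
k\log\min(k/\delta,\,n/k)\pm O(k+\log(1/\delta)).
\]
The upper bound is attained by a one-way protocol. The lower bound allows any number of rounds, and holds under the promise $|u\oplus v|\in\{k,k+2\}$.
\end{theorem}

The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

\paragraph{History and related work.}
Blais, Brody and Matulef~\cite{bbm} introduced the reduction from communication to testing that we use, and deduced $Q(n,k)=\Omega(k)$. Blais and Kane~\cite{bk} proved lower bounds of $k-o(k)$ for adaptive and $2k-o(k)$ for non-adaptive testers. They also gave an adaptive tester with $4k/3+o(k)$ queries for $k\approx n/2$. Bshouty~\cite{bshouty} gave a polynomial-time non-adaptive tester with $O(k\log k+1/\epsilon)$ queries for proximity $\epsilon$. For $k$-Hamming distance, the $O(k\log k)$ protocol is due to Huang, Shi, Zhang and Zhu~\cite{hszz}. Blais, Brody and Ghazi~\cite{bbg} proved an $\Omega(k\log(1/\delta))$ lower bound for $k<\delta n$, and Sa\u{g}lam~\cite{saglam} proved $\Omega(k\log(k/\delta))$ for $k^2<\delta n$. We know of no earlier matching lower bound, even up to a constant factor, at constant error and, say, $k=n^{2/3}$.

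The closest work is~\cite{saglam}. It shows that for a symmetric nonnegative matrix $S$ and nonnegative unit vectors $u,v$, the numbers $m_t=\langle v,S^tu\rangle$ satisfy either $m_{t+2}\ge t^{1-\epsilon}m_t^{1+2/t}$ or $m_{t-2}m_{t+2}\ge c_\epsilon m_t^2$, for some $c_\epsilon>0$. We take three ideas from it: comparing a rectangle at three distances, conditioning a walk on its endpoints, and lengthening the walk by a step back and a step forward. Its exponent $1-\epsilon$ already points to the right constant when $k$ is small and the error is tiny, but reducing the error from $1/3$ costs a constant factor. Our proof uses a martingale argument and a walk that never repeats a coordinate. This removes the loss of $t^\epsilon$, works directly at error $1/3$, and needs no bound on $k^2/n$.

\section{Upper bounds}\label{sec:upper}

A \emph{parity algorithm} is one that is promised $f=\chi_x$, so that it can query arbitrary linear functions of $x$ over $\F_2$. We begin with three tools. The first removes the promise. Self-correcting each query would double the cost, so we check all the answers at once instead.

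\begin{claim}\label{clm:promise}
Suppose a parity algorithm decides whether $|x|=k$ with $q$ queries and error $\delta$. Then for $0<\epsilon\le1/10$ there is a tester for $k$-parities with proximity $\epsilon$, error $2\delta$, and $q+O(\epsilon^{-1}\log(1/\delta))$ queries. The tester is non-adaptive if the algorithm is.
\end{claim}
\begin{proof}
Run the algorithm on $f$ for at most $q$ queries $z_1,z_2,\dots$. Accept if it accepts and all of the following checks pass.
\begin{itemize}
\item Repeat $O(\epsilon^{-1}\log(1/\delta))$ times the test $f(y)\oplus f(y')=f(y\oplus y')$ of~\cite{blr}, with $y,y'$ uniform. One repetition fails with probability at least the distance from $f$ to the nearest parity~\cite{bchks}.
\item Repeat $O(\log(1/\delta))$ times: choose a uniform subset $S$ of the queries and a uniform $y$, put $z=\bigoplus_{i\in S}z_i$, and check that $f(y)\oplus f(y\oplus z)=\bigoplus_{i\in S}f(z_i)$.
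\end{itemize}
A parity passes every check. Now let $f$ be $\epsilon$-far from the $k$-parities. If it is $\epsilon$-far from all parities, it passes the first group of checks with probability at most $\delta$. Otherwise it is within distance $\epsilon$ of some $\chi_x$ with $|x|\ne k$. The probability that all $f(z_i)$ equal $\chi_x(z_i)$ and the algorithm accepts is at most $\delta$. If some $f(z_i)\ne\chi_x(z_i)$, the right side of the second check differs from $\chi_x(z)$ with probability $1/2$, while for each $z$ the left side equals $\chi_x(z)$ with probability at least $4/5$. Then the second group passes with probability at most $\delta$.
\end{proof}

The second tool is the hashing step of~\cite{bgmw}, with a general number of classes.

\begin{claim}\label{clm:hash}
Assign the coordinates independently and uniformly to $b$ classes, and let $y\in\zo^b$ list the parities of $x$ on the classes. With probability at least $1-8k^2/b$, we have $|y|=k$ if and only if $|x|=k$.
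\end{claim}
\begin{proof}
If $|x|\le k$, then $|y|=|x|$ unless two ones collide, which has probability at most $k^2/b$. If $|x|>k$, first place all but $k+1$ of the ones. If at least $2k+2$ classes are now odd, then $|y|>k$. Otherwise each remaining one falls in a currently odd class with probability at most $(3k+1)/b$, and $|y|>k$ if none does. Finally, $(k+1)(3k+1)\le8k^2$.
\end{proof}

The third is the standard Occam's razor argument for random parity checks.

\begin{claim}\label{clm:learn}
For $0<p\le1/2$, an adaptive parity algorithm can output an unknown $y\in\zo^D$ with error at most $1/k$, always making at most $|y|\log(1/p)+2pD+\log k+1$ queries.
\end{claim}
\begin{proof}
Let $\pi(y')=p^{|y'|}(1-p)^{D-|y'|}$ and $\ell(y')=\lceil\log(k/\pi(y'))\rceil$. Query independent uniform parities. After $\ell$ queries, stop and output $y'$ if $\ell(y')=\ell$ and $y'$ agrees with all the answers. We stop within $\ell(y)$ queries, which gives the bound since $-\log(1-p)\le2p$. A given $y'\ne y$ is output with probability at most $2^{-\ell(y')}\le\pi(y')/k$, and $\pi$ sums to $1$.
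\end{proof}

\subsection{Non-adaptive testing}

\begin{lemma}\label{lem:na}
A non-adaptive parity algorithm can decide whether $|x|=k$ with error $\delta$ using $k\log\min(k/\delta,n/k)+O(k+\log(1/\delta))$ queries.
\end{lemma}
\begin{proof}
Let $b=\lceil16k^2/\delta\rceil$. If $n>b$, form $y$ as in Claim~\ref{clm:hash}; otherwise let $y=x$. The length of $y$ is $D=\min(n,b)$, and its parities are parities of $x$. Query $\lceil\log\binom Dk+\log(2/\delta)\rceil$ uniform parities of $y$, and accept if some vector of weight $k$ agrees with all the answers. This always accepts when $|y|=k$. Otherwise it accepts with probability at most $\delta/2$, by a union bound. The query bound follows from $\binom Dk\le(eD/k)^k$.
\end{proof}

\subsection{Adaptive counting in the case where $k^{3/2}\le n\le800k^2$}

Suppose two buckets of coordinates, each labelled by $\F_2^m$, contain a single one apiece. Locating both ones takes $2m$ queries, but learning the \emph{sum} of their labels takes only $m$. Once the sum is known, we can check that one bucket is the corresponding translate of the other. These checks are linear, so they can be batched cheaply, and buckets with three or more ones rarely pass them. Comparing coordinates in pairs is reminiscent of the adaptive tester of~\cite{bk}. Removing singleton buckets in shrinking stages is a familiar device, used for instance in~\cite{hr}.

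\begin{lemma}\label{lem:count}
Let $k$ be sufficiently large and $k^{3/2}\le n\le800k^2$. There is a parity algorithm that, whenever $|x|\le2k$, with probability at least $19/20$ outputs $|x|$ after at most $\frac12|x|\log(n/k)+O(k)$ queries.
\end{lemma}
\begin{proof}
Let $C_1=6400$ and let $C_2\ge2C_1$ be a large constant. Choose powers of two $b_0\in[C_1k,2C_1k)$ and $n'\in[C_2n,2C_2n)$, and pad $x$ with zeros to length $n'$. The algorithm keeps a counter, initially $0$, and gradually \emph{retires} coordinates. Retired coordinates are left out of later queries, and so behave as zeros.

There are $L=\lceil\log\log k\rceil$ stages $i=0,\dots,L-1$. Stage $i$ uses $b_i=b_0/2^i$ buckets of size $M=2^m=n'/b_i$. Note that $M\ge\sqrt k$ and $m\le\log(n/k)+i+O(1)$. The stage runs as follows.
\begin{itemize}
\item Choose a uniform bijection $[n']\to[b_i]\times\F_2^m$. For a bucket $P\in[b_i]$, let $S_P\subseteq\F_2^m$ be the set of labels of its ones. Query each $|S_P|\bmod2$, and pair up the odd buckets in order, leaving at most one unpaired. All pairs start \emph{alive}.
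\item For $s=1,\dots,m$, do the following. For each live pair $(P,P')$, query the $s$th bit of $d=\sum_{a\in S_P}a+\sum_{a\in S_{P'}}a$. The prefix $d_{\le s}$ is now known, so for each $z\in\F_2^s$ the bit
\[
y(P,P',z)=\#\{a\in S_P:a_{\le s}=z\}+\#\{a\in S_{P'}:a_{\le s}=z+d_{\le s}\}\bmod2
\]
is a known linear function of $x$. Learn the vector $y$ of all these bits, over all live pairs, by Claim~\ref{clm:learn} with $p=4^{-s}$. Kill each pair that has a nonzero bit.
\item For each pair still alive, add $2$ to the counter and retire its coordinates.
\end{itemize}
After the last stage, learn the remaining vector by Claim~\ref{clm:learn} with $p=1/n'$, and output its weight plus the counter.

There are $O(\log k\log\log k)$ calls to Claim~\ref{clm:learn}, so all are correct with probability $1-o(1)$. We may therefore analyze the process in which they always return the right vector. Call a pair \emph{simple} if each of its buckets contains exactly one one, and \emph{heavy} otherwise. Simple pairs are never killed. The output is correct provided that no heavy pair survives its stage.

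\medskip\noindent\textbf{The weight shrinks.}
Let $w_i$ be the number of unretired ones before stage $i$, and suppose $w_i\le2k4^{-i}$. Let $Z$ count the ones that share a bucket with another one. Then $\E Z\le w_i^2/b_i\le(4k/C_1)8^{-i}$. At most $Z$ singleton buckets have heavy partners, so $w_{i+1}\le2Z+1$. By Markov's inequality, $Z\le(k/8)4^{-i}$ except with probability $(32/C_1)2^{-i}$, and in that case $w_{i+1}\le2k4^{-(i+1)}$. Thus $w_i\le2k4^{-i}$ for all $i\le L$, except with probability $1/100$.

Call stage $i$ \emph{regular} if $w_i\le2k4^{-i}$ and every $|S_P|\le M/2$. Given the first condition, a bucket violates the second with probability at most $2^M(w_i/n')^{M/2}\le2^{-\sqrt k/2}$. So all stages are regular except with probability $1/100+o(1)$.

\medskip\noindent\textbf{Heavy pairs die.}
In a regular stage, condition on the history and on the sizes $|S_P|$. This fixes the pairing, and the sets $S_P$ are independent and uniform given their sizes. Take a heavy pair, say with $|S_P|\ge3$. If it survives step $s$, then the vector of prefix parities of $S_P$ is one of the at most $2^s$ translates of the corresponding vector for $S_{P'}$.

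Reveal $S_{P'}$, and then the elements of $S_P$ one at a time. Each of the last two elements has any given prefix with conditional probability at most $2^{1-s}$. Hence their prefixes coincide with probability at most $2^{1-s}$. If the prefixes differ, each translate allows at most two ordered choices for them. So the pair survives step $s$ with probability at most
\begin{equation}\label{eq:survive}
2^{1-s}+2\cdot2^s\cdot2^{2-2s}=10\cdot2^{-s}.
\end{equation}
To survive step $m$, the set $S_P$ must itself be a translate of $S_{P'}$. This has probability at most $M/\binom M3\le12/M^2$. Since $n^2\ge k^3$, the expected number of heavy survivors over all regular stages is at most
\[
\sum_i12b_i^3/n'^2=O(C_1^3/C_2^2),
\]
which is below $1/100$ for large $C_2$.

\medskip\noindent\textbf{Counting the queries.}
If all stages are regular, there are at most $w_i/2$ simple pairs in stage $i$ and at most $|x|/2$ in total. Their queries to the bits of $d$ therefore number at most
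\[
\tfrac12|x|\log(n/k)+O\Big(\sum_i(i+1)w_i\Big)=\tfrac12|x|\log(n/k)+O(k).
\]
Consider the other queries in step $s$ of a regular stage. Only heavy pairs contribute ones to $y$, each at most $|S_P|+|S_{P'}|$, and $y$ has length at most $b_i2^s$. By~\eqref{eq:survive} and Claim~\ref{clm:learn}, the expected number of these queries is $O(s2^{-s}w_i+2^{-s}b_i+\log k)$. Including the $b_i$ initial queries, this sums to $O(w_i+b_i+\log^2k)$ over the stage, and to $O(k)$ over all regular stages. By Markov's inequality the total is $O(k)$ except with probability $1/100$. The last call costs $O(w_L\log n'+\log k)=O(k)$. The failure probabilities add up to $3/100+o(1)$.
\end{proof}

\subsection{Reducing the general case to counting}

Let $n\ge k^{3/2}$. We may take $k$ large, since Lemma~\ref{lem:na} handles bounded $k$. If $n>800k^2$, first apply Claim~\ref{clm:hash} with $b=800k^2$, at a cost of $1/100$ in error.

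Next we discard inputs of large weight, as in~\cite{kor}. A query that includes each coordinate independently with probability $1/k$ returns $1$ with probability $\frac12(1-(1-2/k)^{|x|})$. This is at most $0.44$ if $|x|=k$, and at least $0.49$ if $|x|>2k$. So $O(1)$ queries separate these cases with error $1/100$, and we reject in the second case.

Finally, run the algorithm of Lemma~\ref{lem:count} with a budget of $\frac12k\log\Lambda+Ck$ queries, for a large constant $C$. Accept only if it outputs $k$ within the budget. If $|x|=k$, this happens with probability at least $19/20$. If $|x|\le2k$ and $|x|\ne k$, it happens with probability at most $1/20$. The total error is below $1/6$.

Applying Claim~\ref{clm:promise} to this algorithm and to Lemma~\ref{lem:na} gives the upper bounds in Theorem~\ref{thm:main}, for any proximity parameter:

\begin{theorem}
Let $2\le k\le n/2$ and $0<\epsilon\le1/10$. With error $1/3$ and proximity $\epsilon$, the $k$-parities can be tested non-adaptively with $k\log\Lambda+O(k+1/\epsilon)$ queries. If $k\le n^{2/3}$, they can be tested adaptively with $\frac12k\log\Lambda+O(k+1/\epsilon)$ queries.
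\end{theorem}

\section{Lower bounds}\label{sec:lower}

\subsection{The communication complexity of $k$-Hamming distance}

We consider public-coin protocols that send at most $s$ bits on every input, and whose output is determined by the coins and the transcript. For fixed coins, such a protocol partitions $\zo^n\times\zo^n$ into at most $2^s$ rectangles, with a constant output on each.

For $A,B\subseteq\zo^n$, put $\mu(A)=|A|/2^n$ and
\[
m_r=m_r(A\times B)=\Pr[u\in A,\ u\oplus x\in B],
\]
where $u$ is uniform and $x$ is an independent uniform string of weight $r$. The main lemma says that the sequence $m_r$ can fail to be nearly convex at $t$ only if $m_t$ is very small compared with $\sqrt{\mu(A)\mu(B)}$. Fix $\gamma=1/100$.

\begin{lemma}\label{lem:rect}
Let $3\le t\le n-2$ and $\eta>0$. Suppose that $m_t>0$ and
\[
m_{t-2}+m_{t+2}\le(2-\gamma)m_t,\qquad m_{t+2}\le\eta m_t.
\]
Then
\[
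\log\frac{\mu(A)\mu(B)}{m_t^2}\ge(t-2)\log\min(t/\eta,\,n/t)-O(t).
\]
\end{lemma}

The proof walks from $A$ to $B$ in $t$ steps and tracks the odds of distance $t+2$ against distance $t$. These odds change little in most single steps. If $m_t$ is too large, we can combine three such steps, going forward, back and forward, into a step that flips three coordinates. Non-convexity forces the odds to change noticeably over that triple step, and there will be more such steps than a martingale bound allows.

\begin{proof}
Let $K=\ln(\mu(A)\mu(B)/m_t^2)$. Since $K\ge0$, we may assume $n\ge8t$. Put $N=\lfloor(n-2)/t\rfloor\ge n/(2t)$, $\tau=\gamma/4$ and $g=\gamma/64$.

Choose a uniformly random sequence $I_1,\dots,I_t$ of disjoint $N$-subsets of $[n]$, and independent uniform elements $e_j\in I_j$. We identify a coordinate with its unit vector. Let $W_0$ be uniform in $\zo^n$ and let $W_j=W_{j-1}\oplus e_j$. Write $\bI_j=(I_1,\dots,I_j)$ and $R_j=[n]\setminus(I_1\cup\dots\cup I_j)$, so that $|R_j|\ge t-j+2$. Let $\cF_j$ be generated by $W_0,\bI_j,e_1,\dots,e_j$.

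For $R\subseteq[n]$, let $\beta_r(R,w)$ be the probability that flipping a uniform $r$-subset of $R$ in $w$ gives a point of $B$. Define the following functions, which also depend on $\bI_j$:
\begin{gather*}
a_j(w)=\beta_{t-j}(R_j,w),\qquad b_j(w)=\beta_{t+2-j}(R_j,w),\qquad c_j(w)=\beta_{t-2-j}(R_j,w),\\
\alpha_j(w)=\Pr[W_0\in A\mid \bI_j,\,W_j=w],\qquad
\varphi_j=\frac{b_j}{a_j+b_j},\qquad \psi_j=\frac{a_j}{a_j+c_j}.
\end{gather*}
Here $c_j$ and $\psi_j$ are defined for $j\le t-2$, and $0/0=0$. Inside probabilities and expectations, a function with index $j$ and no argument is evaluated at $W_j$.

By symmetry, $e_j$ together with a uniform $(r-1)$-subset of $R_j$ is a uniform $r$-subset of $R_{j-1}$. Hence $a_j,b_j,c_j$ are $\cF_j$-martingales. With $\one_A$ denoting the indicator of $W_0\in A$, we get
\[
\E[\one_Aa_j]=\E[\alpha_ja_j]=m_t,\qquad \E[\one_Ab_j]=m_{t+2},\qquad \E[\one_Ac_j]=m_{t-2}.
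\]
Let $\Pr^*$ and $\E^*$ denote conditioning on $W_0\in A$ and $W_t\in B$. On $\cF_j$ this measure has density $\one_Aa_j/m_t$. On the variables $(\bI_j,W_{j-1},W_j)$ it has density $\alpha_{j-1}a_j/m_t$. Under $\Pr^*$, all $a_j$ and $\alpha_j$ are positive, and $a_t=\alpha_0=1$.

\medskip\noindent\textbf{Step 1: a gap between $\psi$ and $\varphi$.}
Let $U_j=b_j/a_j$ and $D_j=c_j/a_j$. We have
\[
\E^*[U_j\mid\cF_{j-1}]=\E[b_j\one_{\{a_j>0\}}\mid\cF_{j-1}]/a_{j-1}\le U_{j-1},
\]
and likewise for $D_j$. So under $\Pr^*$, the sum $U_j+D_j$ is a nonnegative supermartingale whose initial mean is at most $(m_{t+2}+m_{t-2})/m_t\le2-\gamma$. Let $\cE$ be the event that it stays below $2-\gamma/2$ for all $j\le t-2$. The maximal inequality gives $\Pr^*[\cE]\ge1-\frac{2-\gamma}{2-\gamma/2}\ge\tau$. On $\cE$, for all $j\le t-2$,
\begin{equation}\label{eq:gap}
\psi_j-\varphi_j=\frac{1-U_jD_j}{(1+U_j)(1+D_j)}\ge\frac{1-(1-\gamma/4)^2}{4}\ge4g.
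\end{equation}

\medskip\noindent\textbf{Step 2: single and triple steps have small total variance.}
Let $\Phi(a,b)=ab/(a+b)$. If $(a',b')$ is a nonnegative random pair with mean $(a,b)$, then expanding the square shows that
\begin{equation}\label{eq:jensen}
\Phi(a,b)-\E\Phi(a',b')=\E\Big[(a'+b')\Big(\frac{b'}{a'+b'}-\frac{b}{a+b}\Big)^2\Big]\ge0.
\end{equation}
So $\Psi_j=\E[\one_A\Phi(a_j,b_j)]$ is nonnegative and nonincreasing, with $\Psi_0\le m_{t+2}\le\eta m_t$. Summing~\eqref{eq:jensen} over the steps gives
\begin{equation}\label{eq:single}
\sum_{j=1}^t\E^*[(\varphi_j-\varphi_{j-1})^2]=\frac1{m_t}\sum_{j=1}^t\E[\one_Aa_j(\varphi_j-\varphi_{j-1})^2]\le\eta.
\end{equation}

For $1\le j\le t-2$, obtain $W'_j$ from $W_{j-1}$ by flipping a uniform $3$-subset of $I_j$. By the same symmetry as before, the pair $(c_j(W'_j),a_j(W'_j))$ has mean $(a_{j-1},b_{j-1})$ given $\cF_{j-1}$.

Now delete a uniform $2N$-subset from $R_j$, leaving a set $R'$. Averaging over $R'$ turns $\beta_r(R',w)$ into $\beta_r(R_j,w)$ for $r\le t-j$. Moreover, given $\cF_{j-1}$, the pair $(R',W'_j)$ is distributed as $(R_{j+2},W_{j+2})$: in both cases a uniform $3N$-subset of $R_{j-1}$ is removed, and a uniform $3$-subset of it is flipped. Since $a_{j+2}$ and $b_{j+2}$ use the same indices $r=t-2-j$ and $r=t-j$ as $c_j$ and $a_j$, inequality~\eqref{eq:jensen} yields
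\[
\E\big[\one_A\Phi(c_j(W'_j),a_j(W'_j))\big]\ge\Psi_{j+2}.
\]
Applying~\eqref{eq:jensen} to the triple step itself, and summing over $j$, we obtain
\begin{equation}\label{eq:triple}
\sum_{j=1}^{t-2}\E\Big[\alpha_{j-1}\,a_j(W'_j)\,\big(\psi_j(W'_j)-\varphi_{j-1}\big)^2\Big]\le\sum_{j=1}^{t-2}(\Psi_{j-1}-\Psi_{j+2})\le3\eta m_t.
\end{equation}

\medskip\noindent\textbf{Step 3: many steps are cheap.}
Define the \emph{price} of step $j$ to be
\[
X_j=\max(1,a_j/a_{j-1})\cdot\max(1,\alpha_{j-1}/\alpha_j)\ge1.
\]
Use $\ln\max(1,z)\le\ln z+1/z$, telescope, and then use $\ln z\le z$. Under $\Pr^*$ this gives $\sum_{j=1}^t\ln X_j\le K+Y$, where
\[
Y=\frac{m_t}{\mu(A)a_0}+\frac{m_t}{\mu(B)\alpha_t}+\sum_{j=1}^t\Big(\frac{a_{j-1}}{a_j}+\frac{\alpha_j}{\alpha_{j-1}}\Big).
\]
Each of these $2t+2$ ratios has $\E^*$-mean at most $1$. Indeed, the densities above give
\begin{gather*}
\E^*[1/a_0]\le\mu(A)/m_t,\qquad \E^*[1/\alpha_t]\le\mu(B)/m_t,\\
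\E^*[a_{j-1}/a_j]\le\E[\one_Aa_{j-1}]/m_t=1,\qquad \E^*[\alpha_j/\alpha_{j-1}]\le\E[\alpha_ja_j]/m_t=1.
\end{gather*}
Let $J$ be an independent uniform element of $[t-2]$, and define $M_0$ by
\begin{equation}\label{eq:M0}
\ln M_0=4+\frac{K+(2t+2)/\tau}{t-2}.
\end{equation}
Since $Y\ge0$ and $\Pr^*[\cE]\ge\tau$, we have $\E^*[\ln X_J\mid\cE]\le\ln M_0-4$. It follows that some $M\in[1,M_0]$ satisfies
\begin{equation}\label{eq:cheap}
{\Pr}^*[X_J\le M\mid\cE]\ge(M/M_0)^{1/3}.
\end{equation}
For otherwise we would have
\[
4\le\E^*[\ln(M_0/X_J)\mid\cE]\le\int_0^{\ln M_0}{\Pr}^*[X_J\le M_0e^{-z}\mid\cE]\,dz\le\int_0^\infty e^{-z/3}\,dz=3.
\]

By~\eqref{eq:M0}, the lemma follows once we show that $M_0\ge\sigma\min(t/\eta,N)$, where $\sigma=\tau^3g^2/10^4$. Suppose not, and put $\theta=\frac\tau2(M/M_0)^{1/3}$. Since $\theta\ge\tau M/(2M_0)$, $M\ge1$ and $t-2\ge t/3$, we get
\begin{equation}\label{eq:theta}
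\theta\ge\frac{\eta}{g^2(t-2)}\qquad\text{and}\qquad\theta\ge\frac{16M}{N}.
\end{equation}

\medskip\noindent\textbf{Step 4: cheap steps give too many triple steps.}
For each $j\in[t-2]$ and each value of $\bI_j$, form a bipartite graph with a copy of $\zo^n$ on each side. Join the left vertex $w$ to the right vertex $w'=w\oplus e$ for each $e\in I_j$, and call $e$ the \emph{direction} of this edge. With $\kappa=2^{-n}\Pr[\bI_j]/((t-2)m_t)$, assign the weights
\[
\kappa\,\alpha_{j-1}(w)a_{j-1}(w)\ \text{ to }w,\qquad
\kappa\,\alpha_j(w')a_j(w')\ \text{ to }w',\qquad
\kappa\,\alpha_{j-1}(w)a_j(w')/N\ \text{ to }(w,w').
\]
Take the disjoint union of all these graphs. The vertex weights sum to $1$ on each side, and the edge weights are the distribution of step $J$ under $\Pr^*$.

Call an edge $(w,w')$ \emph{good} if it has positive weight, its price is at most $M$, and
\[
|\varphi_j(w')-\varphi_{j-1}(w)|\le g,\qquad \psi_j(w')-\varphi_j(w')\ge4g.
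\]
By~\eqref{eq:gap}, \eqref{eq:cheap}, \eqref{eq:single} and~\eqref{eq:theta}, the good edges have total weight at least $2\theta-\eta/(g^2(t-2))\ge\theta$. By the price bound, a good edge weighs at most $M/N\le\theta/16$ times the weight of either endpoint.

Keep only the good edges. Then repeatedly delete any vertex whose remaining edges weigh less than $\theta/4$ times the vertex itself. The deleted edges weigh at most $2\cdot\theta/4$ in total, so edge weight at least $\theta/2$ remains.

Consider the paths $w_0,w_1,w_2,w_3$ in the remaining graph that start on the left and use three \emph{distinct} directions. Let $T$ be the sum of $\kappa\,\alpha_{j-1}(w_0)a_j(w_3)/N^3$ over these paths. Fix the middle edge $(w_2,w_1)$. One direction is forbidden when we choose $w_0$, and then two are forbidden when we choose $w_3$. In either case the permitted edges weigh at least $\theta/4-2\theta/16=\theta/8$ times the vertex $w_1$ or $w_2$ from which they leave. That is,
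\[
\sum_{w_0}\frac{\alpha_{j-1}(w_0)}N\ge\frac\theta8\,\alpha_j(w_1),\qquad\text{and for each $w_0$,}\quad
\sum_{w_3}\frac{a_j(w_3)}N\ge\frac\theta8\,a_{j-1}(w_2).
\]
The price bound for the middle edge gives $\alpha_j(w_1)a_{j-1}(w_2)\ge\alpha_{j-1}(w_2)a_j(w_1)/M$. So this edge contributes to $T$ at least $\theta^2/(64M)$ times its own weight, and
\[
T\ge\frac{\theta^3}{128M}=\frac{\tau^3}{1024M_0}.
\]

All three edges of such a path are good, so $\psi_j(w_3)-\varphi_{j-1}(w_0)\ge4g-3g=g$. Also, $w_3$ arises from $w_0$ by flipping three distinct coordinates of $I_j$. The path is determined by $j$, $\bI_j$, $w_0$ and this ordered triple, and a uniform ordered triple of distinct coordinates takes each value with probability at least $N^{-3}$. Hence the left side of~\eqref{eq:triple} is at least $(t-2)m_tg^2T$. We conclude that
\[
M_0\ge\frac{\tau^3g^2(t-2)}{3072\,\eta}>\frac{\sigma t}{\eta},
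\]
contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
\textbf{Upper bound.} Using the public coins, Alice sends the parities of $u$ requested by the algorithm of Lemma~\ref{lem:na}. Bob adds the same parities of $v$, finishes the algorithm on $u\oplus v$, and announces the answer.

\medskip\noindent\textbf{Lower bound.} The claim is vacuous for $k\le4$, so let $k\ge5$. Take an $s$-bit protocol, and let $p_r$ be its acceptance probability on a uniform pair at distance $r$. We use only that $p_k\ge1-\delta$ and $p_{k+2}\le\delta$.

First, some $t\in\{k,k-2\}$ satisfies
\begin{equation}\label{eq:kink}
p_{t-2}+p_{t+2}\le2p_t-\tfrac1{10}\qquad\text{and}\qquad p_{t+2}\le4\delta.
\end{equation}
Indeed, if $t=k$ fails, then $1\ge p_{k-2}>2p_k-p_{k+2}-\frac1{10}\ge\frac{19}{10}-3\delta$. This forces $\delta>3/10$, so $p_k\le4\delta$. It also gives
\[
2p_{k-2}-p_k>3p_k-2p_{k+2}-\tfrac15\ge\tfrac{17}{15}>p_{k-4}+\tfrac1{10},
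\]
so $t=k-2$ works.

For a rectangle $A\times B$, put
\[
\Delta=(2-\gamma)m_t-m_{t-2}-m_{t+2}-\frac{m_{t+2}}{400\delta}-\frac{\sqrt{\mu(A)\mu(B)}}{100\cdot2^{s/2}}.
\]
For fixed coins, the Cauchy--Schwarz inequality bounds the sum of $\sqrt{\mu(A)\mu(B)}$ over the rectangles of the protocol by $2^{s/2}$. Sum $\Delta$ over the accepting rectangles and average over the coins. By~\eqref{eq:kink}, the result is at least $\frac1{10}-\frac3{100}>0$. So some rectangle has $\Delta>0$.

This rectangle satisfies the hypotheses of Lemma~\ref{lem:rect} with $\eta=800\delta$, and it has $\mu(A)\mu(B)/m_t^2\le200^2\cdot2^s$. Therefore
\begin{equation}\label{eq:final}
s\ge(k-4)\log\min(k/\delta,\,n/k)-O(k).
\end{equation}
Since $4\log(k/\delta)=O(k+\log(1/\delta))$, the theorem follows.
\end{proof}

\subsection{Lower bounds for testing $k$-parities}

The reduction of~\cite{bbm}, with its one-way form from~\cite{bgmw}, now supplies the lower bounds in Theorem~\ref{thm:main}.

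\begin{corollary}
Let $2\le k\le n/2$. For any proximity parameter at most $1/2$, testing $k$-parities with error $1/3$ requires $k\log\Lambda-O(k)$ non-adaptive queries, and $\frac12k\log\Lambda-O(k)$ adaptive queries. The same bounds hold for testing $k$-juntas.
\end{corollary}
\begin{proof}
Alice and Bob run a $q$-query tester on $\chi_{u\oplus v}=\chi_u\oplus\chi_v$, taking its randomness from the public coins. If $|u\oplus v|=k$, this function is a $k$-parity. If $|u\oplus v|=k+2$, it is at distance $1/2$ from every $k$-junta, because it is negated by flipping some variable that the junta ignores.

To answer a query $z$, they exchange the bits $\chi_u(z)$ and $\chi_v(z)$, which uses $2q$ bits in all. If the tester is non-adaptive, Alice sends her $q$ bits at once and Bob announces the result, which uses $q+1$ bits. Now apply Theorem~\ref{thm:cc} with $\delta=1/3$.
\end{proof}

\section{Conclusion and future work}

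Several questions remain open.
\begin{itemize}
\item For $k>n^{2/3}$ we have not determined the adaptive leading constant. When $n/k\to\infty$, Theorem~\ref{thm:main} places it between $1/2$ and $1$. Our tester stops working in this range because too many heavy pairs are translates of each other. On the other side, Theorem~\ref{thm:cc} shows that the two-bit simulation above cannot give a constant larger than $1/2$.
\item Our testers decode random parity checks by exhaustive search. Can the same leading constants be reached in polynomial time, as $O(k\log k)$ queries can~\cite{bshouty}?
\item The constants in our $O(k)$ terms are large. Determining the linear terms would matter most when $k$ is proportional to $n$, where they dominate.
\end{itemize}

\end{document}
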